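# Persistence of moving particles and of domains in the zero-temperature Potts chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $q$-state Potts chain under zero-temperature Glauber dynamics, started from independent colours. Let $S(t)$ be the probability that an independent walker, diffusing $\lambda$ times as fast as the domain walls, has crossed no wall by time $t$. Let $D(t)$ be the probability that a given domain is still alive, and $U(t)$ the probability that it has neither vanished nor merged. Power laws for these quantities were predicted in the 1990s. We prove that each has the form $Ct^{-x}(1+O(t^{-c}))$, with exponents $\theta(q,\lambda)$, $\psi(q)$ and $\delta(q)$ respectively. For every finite $q$, the exponent $\theta$ is asymptotic to an explicit multiple of $\lambda^{1/3}$ as $\lambda\to\infty$. The square-root growth given by Smoluchowski theory, and by the solvable case $q=\infty$, therefore fails. We also prove that $0<\psi<\frac12<\delta$ and that $\psi(q)\sim\frac{3\sqrt3}{2\pi}(q-1)^2$ as $q\downarrow1$.

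**Keywords:** persistence, Potts chain, voter model, annihilating random walks, trapping reaction, domain survival.

## 1. Introduction

### 1.1 The survival problem

How long can a diffusing particle avoid a gas of walkers that react with one another? In the zero-temperature Potts chain the walkers are the domain walls. They annihilate if $q=2$, coalesce if $q=\infty$, and do both in between. For a particle at rest the survival exponent was found by Derrida, Hakim and Pasquier [5]; it is $3/8$ for $q=2$. See [4] for a survey.

Krapivsky, Ben-Naim and Redner [19] posed the problem for a moving particle. They predicted a power law whose exponent depends on the ratio $\lambda$ of the diffusivities. Their Smoluchowski approximation for $q=2$ is
$$\theta\approx\sqrt{(1+\lambda)/8}.\tag{1.1}$$
For $q=\infty$ only the two nearest walls matter. Then $\theta=\pi/\bigl(2\arccos\frac{\lambda}{1+\lambda}\bigr)$ [9], which also grows like $\sqrt\lambda$. For finite $q$ there is no reduction to finitely many walls. Monthus [22] computed $\theta$ perturbatively, to first order in $q-1$ and to first order in $\lambda$, and Howard [15] treated the problem by the renormalization group.

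Krapivsky and Ben-Naim [18] asked the corresponding question for a whole domain. They predicted two further exponents: $\psi$ for the survival of a domain, and $\delta$ for its survival without a merger. Their simulations gave $\psi\approx0.126$ and $\delta\approx1.27$ for $q=2$.

To my knowledge, even the existence of these three exponents has not been proved outside special cases.

### 1.2 The model

The indicator of one Potts colour is a voter model of density $1/q$. This formulation makes sense for every real $q>1$.

**Definition 1.1.** Fix $q\in(1,\infty)$ and put $p=1/q$. The values $\eta_0(x)$, $x\in\mathbb Z$, are independent Bernoulli$(p)$ variables. Each site copies each of its two neighbours at rate $1/2$. A *wall* is a bond with unequal values at its ends. A *domain* is a maximal interval of $1$'s. When two domains merge, both are regarded as continuing in the new one.

Let $X$ be an independent simple random walk from $0$ with jump rate $\lambda>0$, and fix an integer $L\ge1$. Define
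$$\begin{aligned}
S(t)&=\mathbb P\bigl(\eta_s(X_s)=1\text{ for all }s\le t\bigm|\eta_0(0)=1\bigr),\\
D(t)&=\mathbb P\bigl(\text{the domain of }0\text{ is alive at time }t\bigm|\eta_0(0)=1\bigr),\\
U(t)&=\mathbb P\bigl([1,L]\text{ has neither vanished nor merged by time }t\bigm|[1,L]\text{ is a domain of }\eta_0\bigr).
\end{aligned}$$

### 1.3 Main results

Theorem 3.1 establishes the three predicted laws on the lattice, with constant prefactors and polynomial errors:
$$S(t)\sim C_S\,t^{-\theta(q,\lambda)},\qquad D(t)\sim C_D\,t^{-\psi(q)},\qquad U(t)\sim C_U\,t^{-\delta(q)}.$$
Theorem 3.2 determines $\theta$ for a fast particle. For annihilating walkers it gives
$$\theta(2,\lambda)\sim\tfrac38\bigl(\pi\,\zeta(3/2)^2\,\lambda\bigr)^{1/3}\approx1.042\,\lambda^{1/3},\qquad\lambda\to\infty.\tag{1.2}$$
Theorem 3.3 separates both domain exponents from the coarsening exponent $1/2$, and determines $\psi$ near $q=1$.

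### 1.4 Relation to earlier work

- *Theorem 3.1.* For Brownian walls, sharp asymptotics are known for a fixed barrier (FitzGerald, Tribe and Zaboronski [11]) and for a deterministic square-root barrier (FitzGerald [10]). Those proofs use Fredholm Pfaffians. Here the barrier is random, and the proof uses no exact formula. It combines loss of memory under conditioning with a quantitative comparison of scales. In percolation the first idea goes back to Kesten [16], and the combination is used by Du, Gao, Li and Zhuang [8].
- *Theorem 3.2.* The constant is built from the empty-interval rate of Derrida and Zeitak [6], proved in [11]. The competition between confinement and the cost of a trap-free region is classical for static traps [7]. Survival in a prescribed expanding interval is studied in [20].
- *Theorem 3.3.* We use a three-walk asymptotic from [1]. The same constant appears in the count of leader changes in [3] and, halved, in a heuristic of [12].

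Section 2 collects the tools and Section 3 states the results. Section 4 develops the method, and Section 5 proves the theorems. Section 6 lists open questions. Appendix A contains the comparison of scales.

## 2. Preliminaries

Rounding to the lattice is suppressed. Positive constants $c,C$ may change from line to line.

### 2.1 Lineages and separators

Give each site two Poisson clocks, one for each neighbour that it copies. For a space-time set $B$, let $\mathcal F_B$ be generated by the rings and the initial values in $B$.

The *lineage* of $(x,s)$ traces the value $\eta_s(x)$ back to its *ancestor* at time $0$. Lineages are coalescing simple random walks of rate $1$. The *cell* of a site $y$ is the set of space-time points with ancestor $y$.

The *separator* started from a bond at time $s$ is the boundary between the descendants of the two sides of that bond. Separators are coalescing rate-$1$ walks running forwards in time. Walls are annihilating rate-$1$ walks, and each wall lies on a separator started at time $0$. A lineage or separator is determined by the clocks of the sites that it touches.

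A *path* is a curve made of vertical and horizontal lattice segments along which time does not decrease. It is *open* if $\eta=1$ on it. Two paths that exchange order must meet. The domain of $(x,s)$ is alive at time $t$ exactly when an open path joins $(x,s)$ to time $t$. All such paths end in one domain, since a lineage of $0$'s cannot cross them.

We often use the following *tube estimate*, a consequence of the invariance principle for walks and bridges and the local limit theorem. Over a time of order $\ell^2$, a walk follows a prescribed diffusively scaled Lipschitz curve, within a fixed multiple of $\ell$, with probability at least $c$. It does so and ends at a prescribed site in the middle half of the tube with probability at least $c/\ell$. The constant is uniform for bounded Lipschitz constant and large $\ell$. Lineages move independently until they meet, as do separators, so crossing tubes force prescribed meetings.

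For example, for fixed $M$,
$$\mathbb P\bigl(\eta=1\text{ on }[-M\sqrt s,M\sqrt s]\times[s,2s]\bigr)\ge c(M,q),\qquad s\ge1.\tag{2.1}$$
To see this, make the lineages of $(\pm2M\sqrt s,s)$ coalesce and give their ancestor the value $1$. Then keep the separators from these two points outside the rectangle.

### 2.2 Positive correlations

A *box* is a set $[-\ell,\ell]\times[0,T]$. Let $B$ be a box or the complement of a vertical strip. Write $\eta^{B,i}$ for the process that is held at the value $i$ on $B$, and elsewhere uses the same clocks and initial values as $\eta$. It is independent of $\mathcal F_B$, and $\eta^{B,0}\le\eta\le\eta^{B,1}$.

**Lemma 2.1.** (a) Increasing events of the space-time process $(\eta^{B,0},\eta,\eta^{B,1})$ are positively correlated.

(b) If $B$ is a box, increasing events of $\eta$ are positively correlated conditionally on $\mathcal F_B$.

*Proof.* Harris's theorem [14] says that a monotone Markov chain on a finite ordered set preserves positive correlations if it jumps only between comparable states. The statement for several times follows by conditioning and monotonicity [21, Section II.2].

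At each site our triple takes values in a totally ordered set. Each ring applies an increasing map that changes one site, and the initial law is a product measure. Finite-volume approximation gives (a). In (b), the finitely many rings in $B$ become deterministic increasing maps. These also preserve monotonicity and positive correlations. ∎

### 2.3 Three known estimates

**Densities.** For coalescing walks started from every site, a given site is occupied at time $s$ with probability $\rho_s\sim(\pi s)^{-1/2}$. Moreover, by [2, Lemma 1],
$$\mathbb P(x\text{ and }y\text{ are occupied at time }s)\le\rho_s^2,\qquad x\ne y.\tag{2.2}$$
This applies to the separators started at time $0$, and to the ancestors of the cells alive at time $s$.

**Empty intervals.** Put $g_s(x)=\mathbb P(\eta_s=1\text{ on }[0,x\sqrt s])$. This equals $\mathbb E\,p^{1+N}$, where $N$ counts the separators from time $0$ in the interval. The rescaled separators converge to the Pfaffian point process of coalescing Brownian motions [13], so $g_s(x)$ has a limit $g(x)$. Apply [11, Theorem 1] with thinning parameter $1-p$ and density $(4\pi)^{-1/2}e^{-x^2/4}$. It gives
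$$c\,e^{-\alpha x}\le g(x)\le C\,e^{-\alpha x},\qquad x\ge0,\tag{2.3}$$
where $c,C$ depend only on $q$ and, with $z=4p(1-p)$,
$$\alpha=\alpha(q)=\frac1{4\sqrt\pi}\sum_{n\ge1}\frac{z^n}{n^{3/2}}+\mathbf 1_{\{q>2\}}\sqrt{-\log z}.\tag{2.4}$$

**Three walks.** Let $z_1,z_2,z_3$ be independent rate-$1$ simple random walks started from $-1,0,1$. By [1, Proposition 3.8, Theorem 3.4(c) and Remark 3.7],
$$\mathbb E\bigl[z_2(s)-z_1(s);\text{ no two have met by time }s\bigr]\sim\frac{3\sqrt3}{4\pi s}.\tag{2.5}$$

## 3. Survival exponents: results

The proofs are in Section 5.

### 3.1 Power laws

**Theorem 3.1.** Let $q\in(1,\infty)$, $\lambda>0$ and $L\ge1$. There are finite positive exponents $\theta(q,\lambda)$, $\psi(q)$, $\delta(q)$ and positive constants $C_S,C_D,C_U,c$ such that
$$S(t)=C_St^{-\theta}\bigl(1+O(t^{-c})\bigr),\quad D(t)=C_Dt^{-\psi}\bigl(1+O(t^{-c})\bigr),\quad U(t)=C_Ut^{-\delta}\bigl(1+O(t^{-c})\bigr).$$
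The exponent $\delta$ does not depend on $L$.

### 3.2 A fast particle

**Theorem 3.2.** Fix $q\in(1,\infty)$. As $\lambda\to\infty$,
$$\theta(q,\lambda)=\frac32\Bigl(\frac{\pi\alpha(q)}2\Bigr)^{2/3}\lambda^{1/3}+O\bigl(\lambda^{1/6}\sqrt{\log\lambda}\bigr).$$

The leading term is
$$\Lambda=\min_{r>0}\Bigl(\frac{\pi^2\lambda}{2r^2}+\frac{\alpha r}2\Bigr).\tag{3.1}$$
Per unit of $\log t$, the first summand is the cost of confining the particle to an interval of length $r\sqrt t$. The second is the cost of clearing that interval. It is linear in $r$ because walls can annihilate just before the interval reaches them. For $q=\infty$ the nearest walls must be moved away instead, at a cost quadratic in $r$.

The expressions (1.1) and (1.2) cross near $\lambda=650$, so the difference in growth is hard to see at moderate $\lambda$.

### 3.3 The domain exponents

Let $q'=q/(q-1)$ and $\kappa=3\sqrt3/(2\pi)$.

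**Theorem 3.3.** (a) For every $q\in(1,\infty)$,
$$\psi(q)+\psi(q')\le\tfrac12,\qquad\delta(q)\ge\tfrac12+\psi(q').$$
In particular $0<\psi(q)<\frac12<\delta(q)$.

(b) For every $q$ we have $\psi(q)\le-\kappa\log\bigl(1-(1-1/q)^2\bigr)$, and
$$\lim_{q\downarrow1}\frac{\psi(q)}{(q-1)^2}=\kappa .$$

## 4. Method: decoupling and regeneration

### 4.1 A common form of the three problems

We use $\nu\in\{0,1,2\}$ *observers*, independent of $\eta$ and released at a time $a\ge0$.

- For $\nu=0$, put $X\equiv0$.
- For $\nu=1$, $X$ rests at $0$ until time $a$ and then walks at rate $\lambda$.
- For $\nu=2$, $X=(X^1,X^2)$ rests at $(0,L+\lfloor\sqrt a\rfloor)$ until time $a$. Its coordinates then walk independently at rate $1$.

Let $I_s$ be the interval spanned by $X_s$, and let $a\le s\le t$. If $\nu=0$, let $E_{s,t}$ be the event that an open path joins $(0,s)$ to time $t$. If $\nu\ge1$, let $E_{s,t}$ be the event that $\eta_u=1$ on $I_u$ for all $u\in[s,t]$ and, for $\nu=2$, that the observers do not meet in $[s,t]$. Given $X$, these events are increasing. Put $\mathcal S(a,t)=\mathbb P(E_{a,t})$.

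**Lemma 4.1.** Up to constant factors, $D(t)$ and $S(t)$ equal $\mathcal S(0,t)$ for $\nu=0$ and $\nu=1$, and $U(t)$ equals $\mathcal S(0,t)$ for $\nu=2$ at density $1-p$. In each case there is $C_0$ such that
$$\mathcal S(a,t)\ge c\Bigl(\frac{1+a}{1+t}\Bigr)^{C_0}.\tag{4.1}$$

*Proof.* Only the identity for $U$ needs an argument. Let $X^1$ be the site just left of the domain and $X^2$ its rightmost site. Until the domain reacts, these are independent rate-$1$ walks from $0$ and $L$. The domain vanishes when they meet.

Read the values of $1-\eta$ outwards from each end of the domain. Initially each of the two sequences begins with $1$ and continues with independent Bernoulli$(1-p)$ entries. It evolves as a voter model on a half-line. It gains a leading $1$ when its end of the domain moves inwards, and loses its first entry when that end moves outwards. A merger occurs when a first entry becomes $0$.

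Until killing, the same description holds for the values read outwards from the two observers at density $1-p$, given that $[0,L]$ is initially open. This proves the identity.

For (4.1), use (2.1) and Lemma 2.1 to make one rectangle open in each dyadic time interval. Keep the observers apart inside these rectangles by the tube estimate. Each interval costs a constant factor, as does a bounded initial time interval. ∎

### 4.2 Boxes and strips

Let $B=[-\ell,\ell]\times[0,T]$. An *arch* over $B$ consists of two open paths from time $0$ to time $2T$. They must start on opposite sides of $B$, avoid $B$, and end in one domain that contains $[-\ell,\ell]$.

**Lemma 4.2.** Fix $M\ge1$ and let $\ell=M\sqrt T$. There is $c=c(M,q)>0$ such that the following hold for large $T$.

(a) The process $\eta^{B,0}$ has an arch over $B$ with probability at least $c$.

(b) Every increasing event $F$ of $(\eta_s)_{s\ge2T}$ satisfies
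$$c\,\mathbb P(F)\le\mathbb P(F\mid\mathcal F_B)\le c^{-1}\,\mathbb P(F).$$

*Proof.* (a) Make the lineages of $(2\ell,T)$ and $(3\ell,T)$ coalesce and avoid $B$, and give their ancestor the value $1$. Do the same on the left. During $[T,2T]$, make the separators from $\pm2\ell$ meet, and keep those from $\pm3\ell$ outside $[-5\ell/2,5\ell/2]$ while the first two remain inside it. This has probability at least $c$. The descendants of the two intervals $\pm[2\ell,3\ell]$ then survive and together cover $[-\ell,\ell]$. Their lineages give an arch.

(b) Let $A$ be the event in (a). If $\eta^{B,0}$ and $\eta^{B,1}$ differ at $(x,2T)$, the lineage of that point enters $B$, and $\eta^{B,0}=0$ along it until it does. Such a lineage would have to meet the arch. Hence on $A$ the two processes agree from time $2T$ onwards. By Lemma 2.1(a),
$$\mathbb P(\eta^{B,0}\in F)\ge\mathbb P(A,\ \eta^{B,1}\in F)\ge c\,\mathbb P(\eta^{B,1}\in F).$$
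Both $\mathbb P(F)$ and $\mathbb P(F\mid\mathcal F_B)$ lie between $\mathbb P(\eta^{B,0}\in F)$ and $\mathbb P(\eta^{B,1}\in F)$. ∎

For an interval $I$, let $F(I,s)$ be the event that every lineage from $I\times\{s\}$ that stays in $I$ has value $1$. This event depends only on the clocks and initial values of the sites in $I$.

**Lemma 4.3.** There is $C=C(q)$ with the following property. For every $\alpha'<\alpha$ there is $s_0$ such that
$$\mathbb P(F(I,s))\le C\exp\bigl(-\alpha'|I|/\sqrt s\bigr)\qquad\text{for all }I\text{ and all }s\ge s_0.$$

*Proof.* Put $x=|I|/\sqrt s$ and suppose $x\ge3$. Let $B$ be the complement of the strip over $I$. Then $F(I,s)$ says that $\eta_s^{B,1}=1$ on $I$.

Let $A$ be the event that each of the two margins of $I$ of width $\sqrt s$ contains an open path of $\eta$ from time $0$ to time $s$. Steering one lineage in each margin gives $\mathbb P(A)\ge c$. A lineage from the rest of $I$ either stays in $I$ or crosses a margin. So on $A\cap F(I,s)$ we have $\eta_s=1$ on the rest of $I$. Lemma 2.1(a) gives
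$$\mathbb P(F(I,s))\le C\,g_s(\lfloor x\rfloor-3).$$

Fix $M\ge3$. By (2.3), for large $s$ we get $\mathbb P(F(I,s))\le C_1e^{-\alpha x}$ whenever $x\le3M$, where $C_1\ge1$ depends only on $q$. Cut a longer interval into at most $x/M$ pieces of lengths between $M\sqrt s$ and $3M\sqrt s$. The event $F(I,s)$ implies the corresponding events for the pieces, and these are independent. Its probability is therefore at most $C_1^{x/M}e^{-\alpha x}$. Take $M$ large. ∎

### 4.3 Loss of memory

**Proposition 4.4.** For every $\gamma\in(0,1)$ there are $c,C>0$ such that
$$\Bigl|\frac{\mathcal S(0,vt)}{\mathcal S(0,t)}-\frac{\mathcal S(a,vt)}{\mathcal S(a,t)}\Bigr|\le Ct^{-c},\qquad t\ge1,\quad0\le a\le t^\gamma,\quad v\in[1,2].$$

*Proof.* We show that two independent copies, conditioned to survive, regenerate at a common scale with high probability. We may assume that $t$ is large.

**Step 1: scales.** Let $K\ge16$, to be chosen below, and put
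$$\ell_k=K^{2k}t^{\gamma/2},\qquad T_k=\ell_k^2,\qquad B_k=[-K\ell_k,K\ell_k]\times[0,T_k].$$
Let $n$ be the largest index with $T_n\le t$. Then
$$n\ge\frac{(1-\gamma)\log t}{8\log K}.\tag{4.2}$$
Let $\xi_1,\xi_2,\dots$ be auxiliary independent uniform variables on $[0,1]$. Let $\mathcal G_k$ be generated by $\mathcal F_{B_k}$, by $X$ up to time $T_k$, and by the $\xi_j$ with $j<k$.

For $1\le k\le n$, let $\mathcal L_k$ be the event that

1. the lineages of $(\pm3K\ell_k/4,T_k)$ move less than $K\ell_k/5$;
2. $I_s\subset[-K\ell_k/4,K\ell_k/4]$ for all $s\le T_k$;
3. if $\nu=2$, the observers are at least $e^{-K}\ell_k$ apart at time $T_k$.

Let $J_k$ be $I_{T_k}$ enlarged by $\ell_k$ on each side. Let $A_k$ be the event that $\eta_{T_k}=1$ within distance $\ell_k$ of each endpoint of $I_{T_k}$. If $\nu=0$, require also that $J_k\times\{T_k\}$ be reached by open paths from both $(-\infty,0]\times\{a\}$ and $[0,\infty)\times\{a\}$. Given $X$, the event $A_k$ is increasing. Put
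$$G_k=\mathcal L_k\cap A_k\cap E_{a,T_k}.$$
On $G_k$ the surviving domain contains $J_k$ at time $T_k$. For $\nu=0$, this is because an open path from $(0,a)$ either meets one of the two required paths or ends between them.

The events $\mathcal L_k$, $\mathcal L_k\cap A_k$ and $G_k$ belong to $\mathcal G_k$. Indeed, on $\mathcal L_k$ the values of $\eta$ between the two lineages are determined by $\mathcal F_{B_k}$. An open path that crosses one of these lineages shows that the lineage is open, and can be rerouted along it.

Apply Lemma 4.2 to the box $[-\ell_k,\ell_k]\times[0,T_k/2]$, which contains $B_{k-1}$. Use part (a) for $\nu=0$. For $\nu\ge1$ use part (b), with (2.1) and Lemma 2.1. This gives
$$\mathbb P(A_k\mid\mathcal G_{k-1},X)\ge c_0,\tag{4.3}$$
where $c_0>0$ does not depend on $K$.

**Step 2: many scales are good.** Take two independent copies, with release times $0$ and $a$. A bar over an event means that it occurs in both copies, and $\bar{\mathcal G}_k$ is the joint filtration. Let $\bar E$ be the event that both survive to time $t$, and put $\mathbb Q=\mathbb P(\,\cdot\mid\bar E)$. Set $\beta=c_0^2/6$. Let $N_A$ count the $k\le n$ for which $\bar A_k$ holds, and $N_{\mathcal L}$ those for which $\bar{\mathcal L}_k$ fails.

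For each copy and each condition in $\mathcal L_k$, we bound the probability of at least $\beta n/6$ failures.

Condition 1 uses disjoint sets of sites for different $k$, and fails with probability at most $Ce^{-K/5}$. Given the observers up to time $T_{k-1}$, condition 3 fails with probability at most $Ce^{-K}$. In both cases we get the bound $2^n(Ce^{-K/5})^{\beta n/6}$.

For condition 2, let $\ell_jY_j$ be the largest displacement of an observer during $[T_{j-1},T_j]$. Let $\ell_0Y_0$ be the largest distance of an observer from $0$ up to time $T_0$. The $Y_j$ are independent and $\mathbb Ee^{Y_j}\le C$. A failure at $k$ implies $\sum_{j\le k}K^{-2(k-j)}Y_j>K/4$. So there are at most $(8/K)\sum_{j\le n}Y_j$ failures, and we get the bound $C^{n+1}e^{-K\beta n/48}$.

These constants $C$ do not depend on $K$. By (4.2) we can fix $K$ so large that
$$\mathbb P(N_{\mathcal L}>\beta n)\le Ct^{-2C_0-1}.\tag{4.4}$$
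From now on constants may depend on $K$.

The event $\bar A_k\cup\bar{\mathcal L}_k^{\,c}$ belongs to $\bar{\mathcal G}_k$. By (4.3), given the observers, $N_A+N_{\mathcal L}$ dominates a binomial variable with parameters $n$ and $6\beta$. Hence
$$\mathbb P(N_A<4\beta n\mid\text{observers})\le e^{-cn}+\mathbb P(N_{\mathcal L}>\beta n\mid\text{observers}).$$
Given the observers, $\{N_A<4\beta n\}$ is decreasing and $\bar E$ is increasing. Lemma 2.1 therefore gives
$$\mathbb P(\bar E,\ N_A<4\beta n)\le e^{-cn}\,\mathbb P(\bar E)+\mathbb P(N_{\mathcal L}>\beta n).$$
Let $Z_k$ be the indicator of $\bar G_k\cap\bar{\mathcal L}_{k+1}$. On $\bar E$ we have $\sum_{k<n}Z_k\ge N_A-2N_{\mathcal L}-1$. Also $\mathbb P(\bar E)\ge ct^{-2C_0}$ by (4.1). We conclude that
$$\mathbb Q\Bigl(\sum_{k<n}Z_k<\beta n\Bigr)\le Ct^{-c}.\tag{4.5}$$

**Step 3: regeneration.** Consider one copy and an index $k<n$. Write $\ell=\ell_k$ and $T=T_k$. For $\nu=0,1,2$ respectively, let
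$$V=\{0\},\qquad V=[-\ell,\ell],\qquad V=[-\ell,-\ell/2]\times[\ell/2,\ell].$$
Let $\mathsf k(x,y)$ be the probability that the observers go from $x$ to $y$ in time $T$ without meeting or leaving $[-2\ell,2\ell]$. The tube estimate gives $\mathsf k\ge c_1\ell^{-\nu}$ on $V\times V$.

Let $\mathcal R_k$ be the intersection of $G_k$ with the following three events.

- **(R1)** During $[T,2T]$, the separators from the ends of $J_k$ stay in $(-K\ell/2,K\ell/2)$, and the observers stay between them without meeting. At time $2T$ these separators enclose $[-4\ell,4\ell]$, and $X_{2T}\in V$.
- **(R2)** The lineages of $(\pm2K\ell,2T)$ move less than $K\ell/2$. The separators from $(3\ell,2T)$ and $(3K\ell,2T)$ stay in $(2\ell,4K\ell)$ until time $3T$, and have met by then. The mirror image of this holds on the left.
- **(R3)** During $[2T,3T]$ the observers stay in $[-2\ell,2\ell]$ without meeting. Also $X_{3T}\in V$ and $\xi_k\le c_1\ell^{-\nu}/\mathsf k(X_{2T},X_{3T})$.

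Then $\mathcal R_k\in\mathcal G_{k+1}$. By the tube estimate, $\mathbb P(\mathcal R_k\mid\mathcal G_k)\ge c$ on $G_k$.

Put $B'=[-K\ell,K\ell]\times[0,2T]$. Let $\mathcal H_k$ be generated by $\mathcal G_k$, $\mathcal F_{B'}$ and $X$ up to time $2T$. Then $G_k\cap\text{(R1)}$ belongs to $\mathcal H_k$, while (R2) is independent of $\mathcal H_k$.

On $\mathcal R_k$, follow a lineage from time $3T$ back to time $2T$. It is then either in $[-3\ell,3\ell]$, where $\eta=1$, or outside $[-3K\ell,3K\ell]$. In the second case it avoids $B'$. Hence
$$\eta_{3T}=\eta^{B',1}_{3T}\qquad\text{on }\mathcal R_k,$$
and $\eta^{B',1}$ is independent of $\mathcal H_k$, jointly with (R2). Moreover, on $\mathcal R_k$ the events $E_{a,u}$ and $E_{3T,u}$ coincide for $u\ge3T$.

Condition (R3) is a Nummelin splitting [23]. Whatever the value of $X_{2T}\in V$, it holds together with $X_{3T}=y$ with probability $c_1\ell^{-\nu}$, for each $y\in V$. Therefore
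$$\mathbb P(\mathcal R_k\cap E_{a,u}\mid\mathcal H_k)=\mathbf 1_{G_k\cap\text{(R1)}}\;\Phi_k(u),\qquad u\ge3T,\tag{4.6}$$
where the function $\Phi_k$ is deterministic and is the same for both copies.

**Step 4: regeneration under the conditioning.** Put $T'=T_{k+1}$ and
$$\Sigma_k=\ell_{k+1}^{-\nu}\sum_y\mathbb P(E_{T',t}\mid X_{T'}=y).$$
The sum is over the ordered positions allowed at time $T'$ by conditions 2 and 3 of $\mathcal L_{k+1}$. We claim that on $G_k$,
$$\mathbb P(\mathcal L_{k+1}\cap E_{a,t}\mid\mathcal G_k)\le C\Sigma_k,\qquad\mathbb P(\mathcal R_k\cap E_{a,t}\mid\mathcal G_k)\ge c\Sigma_k.\tag{4.7}$$

For $\nu\ge1$, the first bound follows from $\mathbb P(X_{T'}=y\mid\mathcal G_k)\le C\ell_{k+1}^{-\nu}$ and Lemma 4.2(b), applied to $B_k$ conditionally on $X$.

For $\nu=0$, the column $\{0\}\times[T,T']$ is open with conditional probability at least $c$, because $J_k$ is open. This event and $E_{a,t}$ together imply $E_{T',t}$. Lemmas 2.1(b) and 4.2(b) then give the first bound.

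For the second bound, put $B''=[-5K\ell,5K\ell]\times[0,3T]$. Condition on $\mathcal F_{B''}$, on $X$ up to time $3T$, and on $\xi_1,\dots,\xi_k$. This determines $\mathcal R_k$, and on $\mathcal R_k$ we have $\eta_{3T}=1$ on $[-2\ell,2\ell]$. By steering the separators from $(\pm2\ell,3T)$, we see that the region
$$\bigl([-\tfrac32\ell,\tfrac32\ell]\times[3T,4T]\bigr)\cup\bigl([-K\ell_{k+1},K\ell_{k+1}]\times[4T,T']\bigr)$$
is open with conditional probability at least $c$. The observers stay in this region without meeting, and end at a given allowed $y$, with probability at least $c\,\ell_{k+1}^{-\nu}$.

Given all of $X$, Lemma 2.1(b) shows that openness of the region is positively correlated with $E_{T',t}$. Lemma 4.2(b) removes the conditioning on $\mathcal F_{B''}$ from the latter event, at the cost of a constant. Summing over $y$ and using $\mathbb P(\mathcal R_k\mid\mathcal G_k)\ge c$ proves (4.7).

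**Step 5: conclusion.** By (4.7) and the independence of the copies, there is $C_2$ such that
$$\mathbb Q(Z_k=1\mid\bar{\mathcal G}_k)\le C_2\,\mathbb Q(\bar{\mathcal R}_k\mid\bar{\mathcal G}_k).$$
Let $\tau$ be the first $k<n$ for which $\bar{\mathcal R}_k$ occurs, with $\tau=\infty$ if there is none. The last inequality shows that
$$\mathbf 1_{\{\tau>k\}}\,(1+1/C_2)^{Z_1+\dots+Z_k}$$
is a $\mathbb Q$-supermartingale for the filtration $(\bar{\mathcal G}_{k+1})$. With (4.2) and (4.5), this gives $\mathbb Q(\tau=\infty)\le Ct^{-c}$.

Let $u,u'\ge t$. Since $\{\tau\ge k\}\in\bar{\mathcal G}_k$, equation (4.6) gives
$$\mathbb P(\tau=k,\text{ the copies survive to times }u\text{ and }u')=b_k\,\Phi_k(u)\,\Phi_k(u'),$$
with $b_k$ independent of $u$ and $u'$. This expression is symmetric in $u,u'$. So only $\{\tau=\infty\}$ contributes to the following difference, and
$$\bigl|\mathcal S(0,vt)\,\mathcal S(a,t)-\mathcal S(0,t)\,\mathcal S(a,vt)\bigr|\le\mathbb P(\bar E,\ \tau=\infty).$$
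Divide by $\mathbb P(\bar E)=\mathcal S(0,t)\,\mathcal S(a,t)$. ∎

### 4.4 Change of scale

**Proposition 4.5.** There are $b,C>0$ such that
$$|\mathcal S(ua,ut)-\mathcal S(a,t)|\le Ca^{-b},\qquad1\le a\le t\le a^{1+b},\quad u\in[1,2].$$
For $\nu=2$ the two terms may use different fixed values of $L$.

The proof is in Appendix A.

## 5. Proofs of the persistence results

### 5.1 Proof of Theorem 3.1

Put $r_v(t)=\mathcal S(0,vt)/\mathcal S(0,t)$ and $a=t^\gamma$. Choose $\gamma<1$ so close to $1$ that $2t\le a^{1+b}$ and $(t/a)^{C_0}\le a^{b/2}$ for large $t$. Proposition 4.5 and (4.1) give
$$\frac{\mathcal S(ua,uvt)}{\mathcal S(ua,ut)}=\frac{\mathcal S(a,vt)}{\mathcal S(a,t)}+O(a^{-b/2}),\qquad u,v\in[1,2].$$
Apply Proposition 4.4, with exponent $(1+\gamma)/2$, to both ratios. We obtain $|r_v(ut)-r_v(t)|\le Ct^{-c}$. Summing over dyadic scales shows that
$$r_v(t)=\varrho(v)+O(t^{-c})$$
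for some function $\varrho$, uniformly in $v\in[1,2]$. The same comparison shows that $\varrho$ does not depend on $L$.

The function $\varrho$ is nonincreasing, and $\varrho(vw)=\varrho(v)\varrho(w)$ when $vw\le2$. Also $\varrho(2)>0$ by (4.1). Hence $\varrho(v)=v^{-x}$ for some $x\in[0,\infty)$. Thus $f(t)=t^x\mathcal S(0,t)$ satisfies $f(vt)=f(t)(1+O(t^{-c}))$. The errors are summable over dyadic scales, so $f$ converges to a positive finite limit with error $O(t^{-c})$. Lemma 4.1 now gives the three expansions.

It remains to show that the exponents are positive. Apply Lemma 4.2(a) to $1-\eta$ and the box $B=[-\sqrt T,\sqrt T]\times[0,T]$. An arch of $0$'s kills the domain of the origin. So, given $\mathcal F_B$, this domain lives forever with probability at most $1-c$. Let $T\to\infty$. By Lévy's zero–one law the domain dies almost surely. Hence $D(t)\to0$ and $\psi>0$.

For $\nu\ge1$, the event $E_{0,t}$ implies that the domain of the origin is alive. Thus $\theta(q,\lambda)\ge\psi(q)>0$ and $\delta(q)\ge\psi(q')>0$. ∎

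### 5.2 Proof of Theorem 3.2

In this section $C$ depends only on $q$. Fix $h\in(0,1]$ and put $s_j=s_0(1+h)^j$, with $s_0$ large.

**Upper bound on $\theta$.** Let $r$ attain the minimum in (3.1), and put $m_j=\lfloor r\sqrt{s_j}/2\rfloor$. Consider the region formed by the base $[-m_0,m_0]\times[0,s_0]$ and the rectangles $[-m_j,m_j]\times[s_j,s_{j+1}]$, $0\le j<n$. Every lineage from this region meets the base, a side $\{\pm m_j\}\times[s_j,s_{j+1}]$, or a ledge $\pm[m_{j-1},m_j]\times\{s_j\}$. If all of these are open, so is the region.

Each side is open with probability at least $1/C$, by (2.1). Each ledge has length at most $(rh/4+1)\sqrt{s_j}$. By (2.3), for large $j$ it is open with probability at least $C^{-1}e^{-\alpha rh/4}$. By Lemma 2.1 these lower bounds can be multiplied.

To confine the walker, use $\phi_j(x)=\cos\frac{\pi x}{2m_j+2}$. This is a Dirichlet eigenfunction of the walk on $[-m_j,m_j]$, with decay rate
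$$\lambda\Bigl(1-\cos\frac\pi{2m_j+2}\Bigr)\le\frac{\pi^2\lambda}{2r^2s_j}.$$
On $[-m_j,m_j]$ we have $\phi_j\le\phi_{j+1}\le1$. So the walker stays in the region until time $s_n$ with probability at least $\exp(-n\pi^2\lambda h/(2r^2))$, times a positive factor independent of $n$.

Letting $n\to\infty$ gives $\theta\log(1+h)\le\Lambda h+C$. Hence $\theta\le(1+h)(\Lambda+C/h)$. Taking $h=\Lambda^{-1/2}$, we get
$$\theta\le\Lambda+C\sqrt\Lambda.\tag{5.1}$$

**Lower bound on $\theta$.** Fix $\alpha'\in(0,\alpha)$ and take $s_0\ge1$ as in Lemma 4.3. For $j\ge1$ let $W_j$ be the set of sites visited by $X$ up to time $s_j$, and put $W_0=\{0\}$. The set $W_j\setminus W_{j-1}$ consists of at most two intervals.

Let $I$ be one of them. The walker starts outside $I$ and reaches its far end by time $s_j$. It therefore meets every lineage from $I\times\{s_j\}$ that stays in $I$. So survival to time $s_j$ implies $F(I,s_j)$.

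Given $X$, all these intervals are disjoint, and the corresponding events are independent. Lemma 4.3 gives
$$p\,S(s_n)\le C^{n}\,\mathbb E\exp\Bigl(-\alpha'\sum_{j=1}^n\frac{|W_j|-|W_{j-1}|}{\sqrt{s_j}}\Bigr).$$
Let $R_j\le|W_j|$ be the number of sites visited during $[s_{j-1},s_j]$. Summation by parts shows that the sum in the exponent is at least
$$\bigl(1-(1+h)^{-1/2}\bigr)\sum_{j=1}^n\frac{R_j}{\sqrt{s_j}}-1 .$$
The $R_j$ are independent. Let $\mathsf R(w)$ be the length of the range of a standard Brownian motion at time $w$. Use the invariance principle, let $n\to\infty$, and then let $\alpha'\uparrow\alpha$. This gives
$$\theta\log(1+h)\ge-C-\log\mathbb Ee^{-\mathsf R(w)},\qquad w=\alpha^2\bigl(1-(1+h)^{-1/2}\bigr)^2\frac{\lambda h}{1+h}.\tag{5.2}$$

If $k-2<\mathsf R(w)\le k-1$, the Brownian path stays in one of $k$ intervals of length $k$ with integer endpoints. By the eigenfunction expansion, each of these events has probability at most $2e^{-\pi^2w/(2k^2)}$. Put
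$$\Delta=\min_{y>0}\Bigl(y+\frac{\pi^2w}{2y^2}\Bigr)=\frac32(\pi^2w)^{1/3}.$$
Then
$$\mathbb Ee^{-\mathsf R(w)}\le2e^2\sum_{k\ge2}k\,e^{-\max(\Delta,k)}\le C(1+\Delta)^2e^{-\Delta}.$$
Since $\Lambda h(1-Ch)\le\Delta\le\Lambda h$, inequality (5.2) yields
$$\theta\ge\Lambda(1-Ch)-\frac{C\log(2+\Lambda)}h .$$
Taking $h=\sqrt{(\log\Lambda)/\Lambda}$ gives $\theta\ge\Lambda-C\sqrt{\Lambda\log\Lambda}$. Together with (5.1), this proves the theorem. ∎

### 5.3 Proof of Theorem 3.3

**(a)** Take $B=\{(0,0)\}$. Suppose the cell of $0$ is alive at time $t$. Then the domain of $0$ is alive in $\eta^{B,1}$, and the interval of $0$'s containing the origin is alive in $\eta^{B,0}$. The first event is increasing and the second is decreasing. By Lemma 2.1(a),
$$\rho_t\le D_q(t)\,D_{q'}(t),$$
where the subscript gives the parameter. Hence $\psi(q)+\psi(q')\le\frac12$.

For $\nu=2$ at density $1/q'$, the event $E_{0,t}$ implies that the domain of the origin is alive and that the observers have not met. These two events are independent, and the second has probability $O(t^{-1/2})$. Hence $\delta(q)\ge\frac12+\psi(q')$.

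**(b)** Put $\varepsilon=1-p$. Among the cells alive at time $s$, let $x_-(s)<0\le x_+(s)$ be the ancestors nearest to $-\frac12$ on each side. Their cells are adjacent, and lie on the two sides of the separator $\Gamma$ started from $-\frac12$. Let $N_t$ count the changes of the pair $(x_-,x_+)$ up to time $t$. It depends only on the clocks. No pair occurs twice.

A cell can die only when it occupies a single site $y$, and it then dies at rate $1$. Let $z_1<z_2<z_3$ be the ancestors of $y-1,y,y+1$. The death changes the pair exactly when $z_1<0\le z_3$. Sum over $y$ and use translation invariance, reflection symmetry and (2.5):
$$\frac d{ds}\mathbb EN_s=\mathbb E\bigl[z_3(s)-z_1(s);\text{ no two have met by time }s\bigr]\sim\frac\kappa s.\tag{5.3}$$

*Upper bound.* Suppose that $\eta_0(0)=1$ and that each of the first $N_t+1$ pairs contains an ancestor of value $1$. Then the domain of the origin touches $\Gamma$ throughout $[0,t]$. Indeed, if the only open cell of the pair dies, its successor is open and was adjacent to it.

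Given the clocks, these conditions are increasing in the initial values. Positive correlation and Jensen's inequality give $D(t)\ge(1-\varepsilon^2)^{\mathbb EN_t+1}$. By (5.3), $\psi\le-\kappa\log(1-\varepsilon^2)$.

*A moment bound.* For $s\ge1$, let $Y_m$ count the cells alive at time $s$ with ancestors in $[-m\sqrt s,m\sqrt s]$. By (2.2), $\|Y_m\|_2\le Cm$. If both $|x_\pm(2s)|$ are at most $m\sqrt s$, then $N_{2s}-N_s\le Y_m$. Otherwise two separators at initial distance about $m\sqrt s$ have met by time $2s$, which has probability at most $Ce^{-m}$. Hölder's inequality gives
$$\|N_{2s}-N_s\|_{3/2}\le C\sum_{m\ge1}me^{-m/6}\le C.\tag{5.4}$$
Here and below the constants do not depend on $q$.

*Lower bound.* Write $B(T)=[-\sqrt T,\sqrt T]\times[0,T]$, and fix large $H$ and $K$. Consider the annulus $B(HKT)\setminus B(T/H)$. Let $\mathcal D_T$ be the event that, at some time in $[T,KT]$, two adjacent sites of value $0$ have lineages that stay in this annulus and end on opposite sides of the origin.

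On $\mathcal D_T$ the domain of the origin is dead by time $KT$. The event depends only on the annulus, and the annuli for $T=(H^2K)^j$ are disjoint. Therefore
$$\psi\log(H^2K)\ge\liminf_{T\to\infty}\mathbb P(\mathcal D_T).\tag{5.5}$$

Let $\mathcal V$ be the event that, for all $s\in[T,KT]$, the lineages of the two sites next to $\Gamma(s)$ stay in the annulus. It occurs if both of the following hold.

- The separators started at time $0$ from $\pm H^{-1/4}\sqrt T$ avoid $B(T/H)$ and meet by time $T$.
- Up to time $KT$, the separator $\Gamma$ and the lineages of $(\pm\frac12\sqrt{HKT},KT)$ each move less than $\frac15\sqrt{HKT}$.

Hence $\mathbb P(\mathcal V^c)\le CH^{-1/4}$ for large $T$.

Put $N=N_{KT}-N_T$ and fix an integer $M$. On $\mathcal V$ there are at least $N\wedge M$ distinct pairs of ancestors, each of which produces $\mathcal D_T$ if both its values are $0$. Two distinct pairs involve at least three ancestors. Bonferroni's inequality gives
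$$\mathbb P(\mathcal D_T)\ge\varepsilon^2\,\mathbb E[N\wedge M;\mathcal V]-M^2\varepsilon^3 .$$
By (5.4), $\|N\|_{3/2}\le C\log K$. With (5.3) this gives
$$\liminf_{T\to\infty}\mathbb E[N\wedge M;\mathcal V]\ge\kappa\log K-C(\log K)^{3/2}M^{-1/2}-CH^{-1/12}\log K .$$
Insert this in (5.5) and divide by $\varepsilon^2\log(H^2K)$. Let $\varepsilon\downarrow0$, then $M\to\infty$, then $K\to\infty$, and finally $H\to\infty$. We obtain $\liminf_{\varepsilon\downarrow0}\psi/\varepsilon^2\ge\kappa$. Since $\varepsilon\sim q-1$, this completes the proof. ∎

## 6. Conclusions and open questions

A moving particle, a domain and an unreacted domain each survive with a probability that is asymptotically a pure power of time. For a fast particle, any positive chance that two walls annihilate changes the growth of the exponent from $\lambda^{1/2}$ to $\lambda^{1/3}$.

The proofs give no closed form for $\theta$, $\psi$ or $\delta$ at fixed parameters, and it remains open whether one exists. Two narrower questions also remain. First, what is the true order of $\theta-\Lambda$ as $\lambda\to\infty$? Second, since $\alpha(q)\sim\sqrt{\log q}$, the term $\Lambda$ is comparable to the $q=\infty$ exponent when $\lambda$ is of order $(\log q)^2$. What is the crossover between the two laws on that scale?

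## Appendix A. Proof of Proposition 4.5

Consider finitely many paths with distinct starting points. A pair *meets* when its difference first reaches or passes zero. The *meeting list* up to time $H$ records, in chronological order, the pairs that have met.

**Lemma A.1.** Take $n$ independent Brownian motions with variance rates in $\{1,\lambda\}$, started at mutual distances at least $d$, where $d\le1$. Let $H\ge0$ and $\epsilon>0$. Outside an event of probability at most $Cn^4\epsilon^{1/4}/d$, all families of paths that stay at distance less than $\epsilon$ from these motions on $[0,H]$ have the same meeting list.

*Proof.* We may assume $\epsilon^{1/4}\le d/2$. For a pair $e$, let $\sigma_e$ and $\sigma_e'$ be the first times at which its initially positive Brownian difference hits $2\epsilon$ and $-2\epsilon$. Up to time $H$, an approximating pair cannot meet before $\sigma_e$, and it has met by $\sigma_e'$. The law of a Brownian hitting time gives
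$$\mathbb P(\sigma_e'-\sigma_e>\epsilon)\le C\epsilon^{1/2},\qquad\mathbb P(|\sigma_e-H|\le\epsilon)\le C\epsilon/d^2,\qquad\mathbb E\,\sigma_e^{-1/2}\le C/d .$$

A different pair $f$ contains a motion that does not belong to $e$. That motion is independent of $\sigma_e$ and of all the other motions. So the difference of $f$ at time $\sigma_e$ lies within $\epsilon^{1/4}$ of $2\epsilon$ with probability at most $C\epsilon^{1/4}/d$. If it does not, it reaches $2\epsilon$ in the next $\epsilon$ units of time with probability at most $C\epsilon^{1/2}$. Hence
$$\mathbb P(\sigma_e\le\sigma_f\le\sigma_e+\epsilon)\le C\epsilon^{1/4}/d .$$
Outside all these events, the intervals $[\sigma_e,\sigma_e']$ are disjoint and do not contain $H$. They then determine the meeting list. ∎

Coalescing or annihilating walks can be built from independent walks by removing one or both of two walks that meet while both are present. Two walks that are both present cannot have met earlier. So the meeting list of the independent walks determines the whole sequence of reactions.

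*Proof of Proposition 4.5.* Let $b=1/3000$ and $m=\lceil a^b\rceil$, with $a$ large. Rescale the two systems diffusively so that both release times equal $1$. The time remaining after release is $H=t/a-1\le m$ in both. We couple the systems so that their survival events agree with probability $1-O(1/m)$.

By the Komlós–Major–Tusnády theorem [17], a rescaled walk can be coupled to stay within $a^{-1/3}$ of a Brownian motion up to time $m$, with probability $1-O(1/a)$. We couple corresponding walks of the two systems to the same Brownian motion.

*The configuration at time $1$.* Take the grid of mesh $m^{-44}$ in $[-m,m]$, and follow the lineages of its points from time $1$ to time $0$. Apply Lemma A.1 with $n\le3m^{45}$, $d=m^{-44}$ and $\epsilon=2a^{-1/3}$. The two systems partition the grid by ancestors in the same way, except with probability
$$O\bigl(m^{224}a^{-1/12}\bigr)=O(1/m).$$
Distinct ancestors have independent values. So we can make the two configurations at time $1$ agree on the grid.

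By (2.2) and the bound on $\rho_s$, the following hold in both systems at time $1$, except with probability $O(1/m)$:

- there are at most $m^2$ walls in $[-m,m]$;
- no two of them are within $m^{-2}$ of each other;
- none is within $m^{-2}$ of $0$ or $1$.

The grid values then locate every wall to within the mesh, up to lattice rounding. Thus the walls of the two systems correspond to one another.

*The evolution after time $1$.* Extend both configurations by constants outside the grid. This does not affect survival if the observers, and the lineages from $\pm m/2$ at the final time, move less than $m/4$ during the remaining time. For $\nu=0$ this follows from the rerouting argument in Step 1 of Proposition 4.4. The exceptional probability is $O(H/m^2)=O(1/m)$.

Survival is now determined by the grid values and by the meeting list of the observers and the walks that drive the walls. Apply Lemma A.1 with $n\le m^2+2$, $d=m^{-2}/2$ and $\epsilon=2m^{-44}$. The two lists agree except with probability $O(m^8\,m^{2}\,m^{-11})=O(1/m)$.

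A change of $L$ moves the rescaled starting point of $X^2$ by $O(a^{-1/2})$, which is absorbed in $\epsilon$. ∎
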